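\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\dr}{_{\mathrm{dR}}}
\newcommand{\DD}{\mathbf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
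\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[Almost $C$-representations and $B$-pairs]
{Almost $C$-representations and $B$-pairs\\ beyond finite extensions of $\mathbf{Q}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the two cohomology spaces of a $B$-pair are almost $C$-representations over every complete discretely valued $p$-adic field whose residue field has a finite $p$-basis, and over every closed subfield of $\mathbf{C}_p$. In the first case we also determine which torsion $\mathbf{B}_{\mathrm{dR}}^+$-representations are almost $C$-representations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Almost $\Cp$-representations were introduced by Fontaine \cite{Fon03} for the Galois group of a finite extension of $\Qp$. Berger \cite{Ber09} attached two of them, $X^0(W)$ and $X^1(W)$, to each $B$-pair $W$, and expressed their dimensions and heights in terms of slopes. Fontaine \cite{Fon20} then strengthened this to a derived equivalence with the equivariant coherent sheaves on the Fargues--Fontaine curve. All these results assume that the base field is finite over $\Qp$. The definitions make sense in general, and Colmez and Nizio\l{} \cite[\S 2.2]{CN} raise the question of a theory for an arbitrary perfect residue field. In this article we extend Berger's theorem to such fields, and further to imperfect residue fields and to infinite extensions of $\Qp$.

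Let $K$ be an extension of $\Qp$ which is complete for a real valuation extending $v_p$. Let $k$ be its residue field, $G_K=\Gal(\Kbar/K)$, and $C$ the completion of $\Kbar$. The rings $\be$, $\bdr^+$ and $\bdr$ are those attached to $C$; if $k$ is imperfect, they are the horizontal period rings. A $B$-pair $W$ (see \cite{Ber08}) consists of a finite free $\be$-module $W_e$ and a $\bdr^+$-lattice $W\dr^+$ in $W\dr=\bdr\otimes_{\be}W_e$, with compatible continuous semilinear actions of $G_K$. We put
\[ X^0(W)=W_e\cap W\dr^+,\qquad X^1(W)=W\dr/(W_e+W\dr^+). \]
The pair $W$ defines a vector bundle $\EE$ on the Fargues--Fontaine curve. Let $\EE^{\geq0}$ be the step of its Harder--Narasimhan filtration with slopes $\geq 0$, and let $\EE^{<0}=\EE/\EE^{\geq 0}$. The slopes of $\EE$ are the opposites of the Frobenius slopes used in \cite{Ber09}.

A \emph{presentation of type $(d,h)$} of a Banach representation $X$ of $G_K$ is an equivariant topological isomorphism $X/V_1\simeq C^d/V_2$, where $V_1$ and $V_2$ are stable finite-dimensional $\Qp$-subspaces and $\dim V_1-\dim V_2=h$. Here $G_K$ acts on $C^d$ coordinatewise. We call $X$ an \emph{almost $C$-representation} if it has a presentation.

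\begin{thmA}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $K$ is discretely valued and $[k:k^p]<\infty$;
\item[(b)] $K$ is a closed subfield of $\Cp$;
\item[(c)] $K$ is perfectoid.
\end{enumerate}
Then for every $B$-pair $W$, the spaces $X^0(W)$ and $X^1(W)$ are almost $C$-representations. More precisely:
\begin{enumerate}
\item $X^0(W)$ has a presentation of type $(\deg\EE^{\geq0},\rk\EE^{\geq0})$;
\item $X^1(W)$ has a presentation of type $(-\deg\EE^{<0},-\rk\EE^{<0})$.
\end{enumerate}
These presentations can be chosen to be isomorphisms of Banach--Colmez spaces, and every presentation with that property has the type indicated.
\end{thmA}

For $K$ finite over $\Qp$ this gives Theorem A of \cite{Ber09}. The proof there relies on Fontaine's theorem that every $\bdr^+$-representation of finite length is an almost $\Cp$-representation. Our second result says exactly how much of Fontaine's theorem remains true. In particular, Theorem A holds for fields over which Fontaine's theorem is false.

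\begin{thmB}
Let $K$ be discretely valued, and let $F\subset K$ be the fraction field of the ring of Witt vectors of $\bigcap_n k^{p^n}$.
\begin{enumerate}
\item If $[k:k^p]<\infty$, a $\bdr^+$-representation of finite length is an almost $C$-representation if and only if its Sen weights are algebraic over $F$.
\item For any $k$, the $\bdr^+$-representations of finite length are all almost $C$-representations if and only if $k$ is perfect.
\end{enumerate}
\end{thmB}

The proofs do not use the theorems of \cite{Fon03}, although the extensions of $C$ by $p$-adic representations on which they rest go back to that paper and to \cite{Col02}. We work with Banach--Colmez spaces modulo finite-dimensional spaces. A single construction (Proposition \ref{modif}) shows that $V\otimes C$ becomes trivial there for three kinds of representations $V$: characters, the extension given by the logarithm of the cyclotomic character, and Kummer extensions. The theory of Sen \cite{Sen80} and Brinon \cite{Bri03} then reduces the general case to these three. The condition in Theorem B comes from an analogue of Shimizu's theorem \cite{Shi18} that the weights of a local system on a smooth rigid variety are constant.

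Two things are not settled here. We neither prove nor disprove Theorem A for discretely valued fields with $[k:k^p]=\infty$ (see Remark \ref{infinite}). We also do not study full faithfulness, and so we do not claim that the Banach representation alone determines the type of a presentation. That fails for $K=\Cp$, for instance.

In \S\ref{secbc} we set up the formalism, and \S\ref{secex} contains the basic examples, which are valid for every $K$. In \S\ref{secsen} we gather what we need from Sen theory. Theorem B and case (a) of Theorem A are proved in \S\ref{secmain}, and cases (b) and (c) in \S\ref{secinf}. An appendix constructs characters of prescribed weight.

\section{$B$-pairs and Banach--Colmez spaces}\label{secbc}

In this section and the next, $K$ is arbitrary. We write $\chi$ for the cyclotomic character, $\ell=\log\chi$, $t=\log[\varepsilon]$ and $\BB_n=\bdr^+/t^n$. Unadorned tensor products of vector spaces are over $\Qp$. A $p$-adic representation, or a $C$-representation, is always finite-dimensional and continuous.

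Let $\XX$ be the Fargues--Fontaine curve of $C^\flat$, and $\infty$ its point with completed local ring $\bdr^+$. Every vector bundle on $\XX$ is a direct sum of stable bundles $\OO(\lambda)$. We have $H^0(\OO(\lambda))=0$ if and only if $\lambda<0$, and $H^1(\OO(\lambda))=0$ if and only if $\lambda\geq0$. If $\EE$ comes from a $B$-pair $W$, then $H^i(\XX,\EE)=X^i(W)$. For all this, see \cite[Chapter 8]{FF18}.

Banach--Colmez spaces are due to Colmez \cite{Col02}, and we take the description of Le Bras \cite{LB18} as our definition. Thus $\BC$ is the abelian full subcategory of $D^b(\mathrm{Coh}\,\XX)$ formed by the objects isomorphic to $\FF'[1]\oplus\FF$, where $\FF'$ has slopes $<0$ and $\FF$ has slopes in $[0,+\infty]$. We use the following standard properties.
\begin{itemize}
\item The functor $Y\mapsto H^0(\XX,Y)$ is exact and faithful, with values in Banach spaces over $\Qp$ and continuous maps. We denote an object and its Banach space by the same letter.
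\item The degree and the rank define additive functions on $\BC$, called the dimension and the height. The dimension is $\geq0$, and the objects of dimension $0$ are the finite-dimensional $\Qp$-vector spaces. We have $\Hom(\Qp,Y)=Y$.
\item The long exact cohomology sequence of a short exact sequence of coherent sheaves is a sequence in $\BC$. The $\bdr^+$-modules of finite length and their linear maps belong to $\BC$, and $C$ has dimension $1$ and height $0$.
\end{itemize}
We call $Y$ \emph{connected} if $\Hom_{\BC}(Y,\Qp)=0$. The space $C^d$ is connected, and so is every quotient of a connected space.

The group $G_K$ acts on $\XX$. Let $\BC(G_K)$ be the category of the $Y\in\BC$ endowed with a continuous linear action of $G_K$ in which each $g$ is induced by an isomorphism $g^*Y\simeq Y$. Its morphisms are the equivariant morphisms of $\BC$. It is abelian, and it contains the $p$-adic representations and the $\bdr^+$-representations of finite length.

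If $W$ is a $B$-pair and $n\gg0$, then $H^0(\EE(-n\infty))=0$ and $H^1(\EE(n\infty))=0$. We therefore have, in $\BC(G_K)$, an injection and a surjection
\begin{equation}\label{subquot}
X^0(W)\hookrightarrow W\dr^+/t^nW\dr^+,\qquad t^{-n}W\dr^+/W\dr^+\twoheadrightarrow X^1(W).
\end{equation}

\begin{defi}
An object $Y$ of $\BC(G_K)$ is \emph{almost trivial} if there is an isomorphism $Y/V_1\simeq C^d/V_2$ in $\BC(G_K)$ with $V_1$ and $V_2$ finite-dimensional over $\Qp$.
\end{defi}

Such a $Y$ is an almost $C$-representation. By additivity, the type of the presentation is the pair formed by the dimension and the height of $Y$.

\begin{prop}\label{stable}
Let $Y\in\BC(G_K)$.
\begin{enumerate}
\item If $V\subset Y$ is stable and finite-dimensional, then $Y$ is almost trivial if and only if $Y/V$ is.
\item Finite direct sums, subobjects and quotients of almost trivial objects are almost trivial.
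\item If $L/K$ is finite and $Y$ is almost trivial in $\BC(G_L)$, then it is almost trivial in $\BC(G_K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) and the case of direct sums are clear. Let $\mathcal{Q}$ be the quotient of $\BC(G_K)$ by the Serre subcategory of objects of dimension $0$. The object $C$ is simple in $\mathcal Q$, since it has dimension $1$. If $A$ is connected, then $\Hom_{\mathcal Q}(A,B)=\varinjlim_V\Hom(A,B/V)$, where $V$ runs through the finite-dimensional subobjects of $B$.

By (1), it suffices for (2) to consider a subobject $Y$ of $Z=C^d$. In $\mathcal Q$ we have $Y\simeq C^a$ and $Z/Y\simeq C^b$ for some $a$ and $b$. Hence there is a morphism $C^b\to(Z/Y)/V$ with finite-dimensional kernel and cokernel. Its target is connected, so it is surjective, and $Z/Y$ is almost trivial.

Likewise, after dividing $Y$ and $Z$ by a finite-dimensional subobject of $Y$, there is a morphism $C^a\to Y$ with finite-dimensional kernel and cokernel. Its image $Y^0$ is almost trivial. Since $Z$ is semisimple in $\mathcal Q$, the map $Z\to Z/Y^0$ has a section in $\mathcal Q$. As $Z/Y^0$ is connected, we obtain a finite-dimensional $V'\subset Z$ and a morphism $\sigma:Z/Y^0\to Z/V'$ which lifts the projection $Z/Y^0\to Z/(Y^0+V')$. Let $V''\subset Z$ be the inverse image of $\sigma(Y/Y^0)$. It is stable and finite-dimensional, and $Y\subset Y^0+V''$. Hence $Y/(Y\cap V'')=Y^0/(Y^0\cap V'')$, and $Y$ is almost trivial by (1).

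For (3), induction from $G_L$ to $G_K$ is an exact functor which preserves finite-dimensional objects. It sends $C$ to $\Qp[G_K/G_L]\otimes C$, which is $C^{[L:K]}$ by Hilbert 90. Thus $\mathrm{Ind}\,Y$ is almost trivial, and $Y$ is a subobject of it.
\end{proof}

Because of (3), we shall freely replace $G_K$ by an open subgroup.

Call a $p$-adic representation $V$ \emph{good} if $V\otimes C$ is almost trivial. If $V$ is good and $Y$ is almost trivial, then tensoring a presentation of $Y$ with $V$ shows that $V\otimes Y$ is almost trivial. Good representations are therefore stable under direct sums, tensor products and subquotients.

\section{Some almost trivial representations}\label{secex}

Let $V$ be a $p$-adic representation and let $e\neq0$ be a $G_K$-invariant element of $V\otimes C(-1)=V\otimes(t^{-1}\bdr^+/\bdr^+)$. We say that $e$ is \emph{generic} if it does not lie in $V'\otimes C(-1)$ for any proper subspace $V'$ of $V$. Let $M_e\subset V\otimes t^{-1}\bdr^+$ be the inverse image of $Ce$. It is a stable lattice, and there is an exact sequence
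\begin{equation}\label{fibre}
0\to (V\otimes C)/C\,te\to M_e/tM_e\to Ce\to0 .
\end{equation}

\begin{prop}\label{modif}
If $e$ is generic, then $M_e/tM_e$ is almost trivial.
\end{prop}

\begin{proof}
Let $\EE$ be the bundle of the $B$-pair $(V\otimes\be,M_e)$, and let $Y=H^0(\EE)$. The bundle $\EE$ is an extension of the torsion sheaf $Ce$ by $V\otimes\OO$. Its slopes are thus $\geq0$, and $Y/V\simeq C$, so that $Y$ is almost trivial. A morphism $Y\to\Qp$ in $\BC$ is a morphism $\EE\to\OO$, that is, a linear form on $V$ which kills $e$. Hence $Y$ is connected. Its image $Y'$ in $M_e/tM_e$ contains the image of $V$ and a lift of $e$, so it spans $M_e/tM_e$ over $C$.

For a finite subset $S$ of $\Kbar$, let $Z_S=\sum_{a\in S}aY'$. This is the image of a morphism $Y^S\to M_e/tM_e$ which is equivariant for an open subgroup. So $Z_S$ is connected, and almost trivial for that subgroup. Choose $S$ such that the dimension of $Z_S$ is maximal. If $S'\supset S$, then $Z_{S'}/Z_S$ is connected of dimension $0$, hence zero. Therefore $Z_S$ is the $\Kbar$-span of $Y'$. It is closed, being a subobject, so it is all of $M_e/tM_e$.
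\end{proof}

Let $E$ be the unramified quadratic extension of $\Qp$, with conjugation $a\mapsto\bar a$.

\begin{lemm}\label{conj}
Assume $E\subset K$, and let $\eta:G_K\to E^\times$ be a continuous character with $C(\eta)\simeq C(1)$. Then $C(\bar\eta)$ is almost trivial.
\end{lemm}

\begin{proof}
Let $V=E(\eta)$, so that $V\otimes C=C(\eta)\oplus C(\bar\eta)$. Let $e$ be an invariant basis of $C(\eta)(-1)$. It is generic, because no $\Qp$-line of $V$ is stable under $E$. By \eqref{fibre}, $C(\bar\eta)$ is a subobject of $M_e/tM_e$.
\end{proof}

Let $\psi:G_E\to E^\times$ be a Lubin--Tate character. By \cite{Tat67} we have $C(\psi)\simeq C(1)$ and $C(\bar\psi)\simeq C$.

Let $V_{\log}$ be the extension of $\Qp$ by $\Qp$ with cocycle $\ell$. For $x\in\OO_K^\times$, choose a system $x^\flat$ of $p$-power roots of $x$, and define $c_x$ by $g(x^\flat)=\varepsilon^{c_x(g)}x^\flat$. Let $V_x$ be the extension of $\Qp$ by $\Qp(1)$ with cocycle $c_x$.

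\begin{prop}\label{examples}
The following representations are good:
\begin{enumerate}
\item $\Qp(j)$, for $j\in\ZZ$;
\item $V_{\log}$;
\item $V_x$, for $x\in\OO_K^\times\setminus\Qp$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Lemma \ref{conj} to $\eta=\psi\bar\psi^{j}$.

For (2), let $V$ be a nonsplit extension of $\Qp(1)$ by $\Qp$ as representations of $G_{\Qp}$. Such an extension exists and is not de Rham \cite[Example 3.9]{BK90}. We first work over $\Qp$, where $H^1(G_{\Qp},\Cp(j))$ is zero for $j\neq 0$ and is $\Qp\ell$ for $j=0$ \cite{Tat67}. Thus $V\otimes\Cp(-1)$ has an invariant $e\ne0$, which is generic because $V$ is nonsplit. By \eqref{fibre}, $M_e/tM_e$ is an extension of $\Cp$ by $\Cp$. If it were split, an invariant basis would lift to $M_e$, and $V$ would be de Rham. Hence $M_e/tM_e\simeq V_{\log}\otimes\Cp$. Now extend scalars to $C$, restrict along $G_K\to G_{\Qp}$, and apply Proposition \ref{modif}.

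For (3), we use the point $x$ of Drinfeld's half-plane. Take $V=(\Qp t)^2$ and $e=(1,x)\in C^2=V\otimes C(-1)$, which is generic. The lattice $M_e\subset(\bdr^+)^2$ has the basis $w_0=(0,t[x^\flat])$, $w_1=(1,[x^\flat])$. Modulo $tM_e$ we have $g(w_0)=\chi(g)w_0$ and $g(w_1)=w_1+c_x(g)w_0$. Hence $M_e/tM_e\simeq V_x\otimes C$.
\end{proof}

\begin{coro}\label{generated}
A $\bdr^+$-representation of finite length which is generated, as a module, by the image of an equivariant map from a good representation is almost trivial.
\end{coro}

\begin{proof}
It is a quotient of $V\otimes\BB_n$ with $V$ good, so it is enough to treat $\BB_n$. The space $U=t\be\cap\bdr^+=H^0(\OO(1))$ is almost trivial, since $\theta$ identifies $U/\Qp t$ with $C$. So is each $U(j)$, by Proposition \ref{examples}. The morphism $\bigoplus_{j=0}^{n-1}U(j)\to\BB_n$ given by $(u_j)\mapsto\sum t^ju_j$ is surjective.
\end{proof}

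\section{Reminders and complements on Sen theory}\label{secsen}

In this section $K$ is discretely valued and $[k:k^p]=p^m$. Choose a Cohen ring $\OO_{K_0}\subset\OO_K$ of $k$, with fraction field $K_0$, and elements $x_1,\dots,x_m\in\OO_{K_0}$ which lift a $p$-basis. Write $c_i=c_{x_i}$. The homomorphism $(\chi,c_1,\dots,c_m):G_K\to\Zp^\times\ltimes\Zp^m$ has open image $\Gamma$, and we let $H$ be its kernel. The Lie algebra of $\Gamma$ has the corresponding basis $\nabla_0,\dots,\nabla_m$, with
\begin{equation}\label{bracket}
\nabla_i\nabla_0=(\nabla_0-1)\nabla_i,\qquad\nabla_i\nabla_j=\nabla_j\nabla_i\qquad(i,j\geq1).
\end{equation}

If $M$ is a $C$-representation of an open subgroup of $G_K$, let $\DD(M)$ be the set of vectors which are fixed by an open subgroup of $H$ and whose orbit spans a finite-dimensional $K$-vector space. It is a $\Kbar$-vector space, and it does not change when the group is shrunk.

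\begin{theo}[Sen, Brinon]\label{sen}
The map $C\otimes_{\Kbar}\DD(M)\to M$ is bijective.
\end{theo}

In \cite{Sen80} (for $m=0$) and \cite{Bri03}, this is stated for representations of $G_K$ and for the $\Kbar^H$-vector space $\DD(M)^H$. Galois descent gives $\DD(M)=\Kbar\cdot\DD(M)^H$, and the case of an open subgroup follows by inducing. The functor $\DD$ is therefore exact. The $\nabla_i$ act $\Kbar$-linearly on $\DD(M)$, and for each $w\in\DD(M)$ we have $g(w)=\exp(\log g)w$ when $g$ is close to $1$.

For $\alpha\in\Kbar$, let $C\{\alpha\}=C(\exp(\alpha\ell))$, a representation of a small open subgroup. If $\alpha$ is an eigenvalue of $\nabla_0$ on $\DD(M)$ and $\alpha+1$ is not, then by \eqref{bracket} an eigenvector for $\alpha$ is killed by $\nabla_1,\dots,\nabla_m$. It thus spans a copy of $C\{\alpha\}$. Consequently, on a small open subgroup, every $\bdr^+$-representation of finite length is a successive extension of representations $C\{\alpha\}$. The $\alpha$ which occur are its \emph{weights}. The weights of a $p$-adic representation $V$ are those of $V\otimes C$.

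Let $G_K$ act on the ring $P=\Qp[u_0,\dots,u_m]$ by
\[ g(u_0)=u_0+\ell(g),\qquad g(u_i)=\chi(g)^{-1}(u_i+c_i(g))\quad(i\geq1). \]
On $P$ we have $\nabla_i=\partial/\partial u_i$ for $i\geq1$, and $\nabla_0=\partial/\partial u_0-\sum_{i\geq1}u_i\,\partial/\partial u_i$. Let $P_N$ be the space of polynomials of degree $\leq N$. It is a quotient of $(V_{\log}\oplus\bigoplus_iV_{x_i}(-1))^{\otimes N}$. Since $V_{\log}^*\simeq V_{\log}$ and $V_{x_i}(-1)^*\simeq V_{x_i}$, Proposition \ref{examples} shows that $P_N$ and $P_N^*$ are good.

The next statement is a Poincar\'e lemma of a familiar kind; compare \cite{Ohk}.

\begin{lemm}\label{poincare}
If $M$ is a $\bdr^+$-representation of finite length of an open subgroup, then $\varinjlim_{L,N}H^1(G_L,M\otimes P_N)=0$, where $L$ runs through the large finite extensions of $K$.
\end{lemm}

\begin{proof}
This functor of $M$ is half exact, so we may assume that $M=C\{\alpha\}$. A class is then an extension $M'$ of $C$ by $C\{\alpha\}\otimes P_N$. We have $\DD(C\{\alpha\}\otimes P_N)=\Kbar\otimes P_N$, with $\nabla_0$ shifted by $\alpha$. Let $w\in\DD(M')$ lift $1$. By \eqref{bracket}, the form $\sum_{i\geq1}\nabla_i(w)du_i$ is closed in the variables $u_1,\dots,u_m$. After increasing $N$ and subtracting a primitive from $w$, we have $\nabla_iw=0$ for all $i\geq1$. Then \eqref{bracket} gives $\nabla_0w\in\Kbar[u_0]$. Since $\partial/\partial u_0+\alpha$ is surjective on $\Kbar[u_0]$, a second such modification makes $\nabla_0w=0$ as well. Now $w$ is fixed by an open subgroup, and it splits the extension.
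\end{proof}

\begin{prop}\label{criterion}
Let $M$ be a $\bdr^+$-representation of finite length. Assume that for each weight $\alpha$ of $M$ there are a good representation $V$ of an open subgroup and a nonzero equivariant map $V\to C\{\alpha\}$. Then $M$ is almost trivial.
\end{prop}

\begin{proof}
We show by induction on the length that, on an open subgroup, $M$ satisfies the hypothesis of Corollary \ref{generated}. Write $0\to M'\to M\to C\{\alpha\}\to0$, and let $f:V\to C\{\alpha\}$ be as in the statement. By Lemma \ref{poincare} applied to $M'\otimes V^*$, the invariant $f\otimes1\in C\{\alpha\}\otimes V^*\otimes P_N$ lifts to a $G_L$-invariant of $M\otimes V^*\otimes P_N$ for $L$ and $N$ large. This lift is an equivariant map $V\otimes P_N^*\to M$ whose image is not contained in $M'$. Its source is good, and its image together with $M'$ generates $M$.
\end{proof}

We now find out which weights can occur in a $B$-pair. Let $\partial_i$ be the continuous derivation of $K_0$ with $\partial_ix_j=\delta_{ij}x_i$, extended to $\Kbar$. Let $F\subset K_0$ be the field of Theorem B, and $\overline F$ its algebraic closure in $\Kbar$.

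\begin{lemm}\label{constants}
An element of $\Kbar$ which is killed by $\partial_1,\dots,\partial_m$ lies in $\overline F$.
\end{lemm}

\begin{proof}
The coefficients of its minimal polynomial over $K_0$ are killed by the $\partial_i$, so we need only consider $a\in\OO_{K_0}$. Let $\sigma$ be the lift of Frobenius with $\sigma(x_i)=x_i^p$, so that $\partial_i\sigma=p\sigma\partial_i$. We can write uniquely $a=\sum_j\sigma^n(a_j)x^j$, where $j\in\{0,\dots,p^n-1\}^m$ and $a_j\in\OO_{K_0}$. The equations $\partial_ia=0$ give $(j_i+p^n\partial_i)a_j=0$, whence $a_j=0$ for $j\neq0$. The reduction of $a$ is thus in $\bigcap_nk^{p^n}$. The $\partial_i$ vanish on $F$, so we may subtract a Teichm\"uller representative, divide by $p$ and repeat. This gives $a\in F$.
\end{proof}

\begin{prop}\label{constancy}
If $M$ is a finite free $\BB_2$-representation of an open subgroup, then the weights of $M/tM$ lie in $\overline F$.
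\end{prop}

\begin{proof}
We first reduce to rank one. Suppose $\alpha-\beta\notin\ZZ$, and consider a $\bdr^+$-representation which is an extension of $C\{\alpha\}$ by $C\{\beta\}$. It is killed by $t$, because $C\{\alpha+1\}\not\simeq C\{\beta\}$. It then splits on an open subgroup, because $\alpha+1$ is not one of its weights. Hence, on an open subgroup, $M$ is a direct sum of representations in each of which all the weights are congruent modulo $\ZZ$. These summands are free over $\BB_2$. If one of them has rank $r$ and has $\alpha$ as a weight, then its determinant has, modulo $t$, a weight in $r\alpha+\ZZ$. So we may assume that $M$ has rank one and that $M/tM=C\{\alpha\}$.

Since $\OO_{K_0}$ is $p$-adically formally \'etale over $\Zp[x_1,\dots,x_m]$, there is a continuous ring homomorphism $s:K_0\to\BB_2$ which lifts the inclusion in $C$ and sends $x_i$ to $[x_i^\flat]$. It extends uniquely to a lift $s:\Kbar\to\BB_2$. Let $L\ni\alpha$ be a large finite extension of $K$. For $g\in G_L$, the map $y\mapsto(g(s(y))-s(y))/t$ is a continuous derivation $L\to C$ which sends $x_i$ to $c_i(g)x_i$. Therefore
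\[ g(s(\alpha))=s(\alpha)+\kappa(g)t,\qquad\text{where }\kappa(g)=\textstyle\sum_ic_i(g)\,\partial_i\alpha . \]

In a suitable basis of $M$, the logarithm of the cocycle of $M$ has the form $g\mapsto s(\alpha)\ell(g)+z(g)t$, with $z:G_L\to C$ continuous. The cocycle relation reads
\[ z(gh)=z(g)+\kappa(g)\ell(h)+\chi(g)\,g(z(h)). \]
It says that the formulas
\[ g(w_2)=\chi(g)w_2,\quad g(w_1)=w_1+\kappa(g)w_2,\quad g(w_0)=w_0+\ell(g)w_1+z(g)w_2 \]
define a $C$-representation $M'$ of $G_L$ with basis $w_0,w_1,w_2$.

The vectors $w_1$ and $w_2$ lie in $\DD(M')$. We have $\nabla_0w_2=w_2$ and, for $i\geq1$, $\nabla_iw_2=0$ and $\nabla_iw_1=(\partial_i\alpha)w_2$. By exactness of $\DD$, some $w\in\DD(M')$ is congruent to $w_0$ modulo $Cw_2$. Then $\nabla_0w\in w_1+\Kbar w_2$ and $\nabla_iw\in\Kbar w_2$. By \eqref{bracket},
\[ (\partial_i\alpha)w_2=\nabla_i\nabla_0w=(\nabla_0-1)\nabla_iw=0, \]
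and Lemma \ref{constants} gives $\alpha\in\overline F$.
\end{proof}

\section{The almost $C$-representations of a discretely valued field}\label{secmain}

We keep the hypotheses of \S\ref{secsen}. The aim of this section is the following theorem, from which we deduce Theorem B and case (a) of Theorem A.

\begin{theo}\label{main}
For a $\bdr^+$-representation $M$ of $G_K$ of finite length, the following are equivalent:
\begin{enumerate}
\item $M$ is almost trivial;
\item $M$ is an almost $C$-representation;
\item $M$ is a quotient of $V\otimes\bdr^+$ for some $p$-adic representation $V$;
\item the weights of $M$ lie in $\overline F$.
\end{enumerate}
\end{theo}

We first need to treat the representations $C\{\alpha\}$.

\begin{prop}\label{rankone}
If $\alpha\in\overline F$, then on an open subgroup $C\{\alpha\}\simeq V\otimes C$ for a good representation $V$ of dimension $1$.
\end{prop}

\begin{proof}
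Apply Proposition \ref{characters} to $F(\alpha,\mu_{p^2})$, whose residue field is perfect. Pulling back, we get on an open subgroup of $G_K$ a continuous homomorphism $\beta_\alpha$ to $\Qp$ and an element $y\in C$ such that $\beta_\alpha(g)=\alpha\ell(g)+(g-1)y$. We can make $y$ as small as we like, by subtracting an element of $\Kbar$ and shrinking the group. Taking exponentials gives $C(\exp\beta_\alpha)\simeq C\{\alpha\}$.

It remains to see that $C\{\alpha\}$ is almost trivial. Write $E=\Qp(a)$, and let $\alpha_1,\alpha_2\in\overline F$ be the solution of
\[ \alpha_1+a\alpha_2=1,\qquad\alpha_1+\bar a\alpha_2=\alpha . \]
On a small open subgroup, $\eta=\exp(\beta_{\alpha_1}+a\beta_{\alpha_2})$ is a character with values in $E^\times$. As above, $C(\eta)\simeq C(1)$ and $C(\bar\eta)\simeq C\{\alpha\}$. We conclude by Lemma \ref{conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
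Clearly (1) implies (2). Assume (2), and write $M/V_1\simeq C^d/V_2$. Call a vector \emph{finite} if its orbit spans a finite-dimensional $\Qp$-vector space. The inverse image in $M$ of the image of $\Kbar^d$ is dense and consists of finite vectors. Every $\bdr^+$-submodule of $M$ is closed, so the finite vectors generate $M$. Finitely many of them suffice, which gives (3).

The weights of $V\otimes\BB_n$ differ by integers from those of $V$. So Proposition \ref{constancy}, applied to $V\otimes\BB_2$, shows that (3) implies (4). Finally, (4) implies (1) by Propositions \ref{rankone} and \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem A in case \textup{(a)}]
By Proposition \ref{constancy}, the weights of $W\dr^+/tW\dr^+$ lie in $\overline F$. The same then holds for $t^aW\dr^+/t^bW\dr^+$ whenever $a<b$, and these representations are almost trivial by Theorem \ref{main}. By \eqref{subquot} and Proposition \ref{stable}, $X^0(W)$ and $X^1(W)$ are almost trivial. As objects of $\BC$ they are $\EE^{\geq0}$ and $\EE^{<0}[1]$. This gives their dimensions and heights, hence the types of their presentations.
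\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) is contained in Theorem \ref{main}. If $k$ is perfect, then $\overline F=\Kbar$, which gives one direction of (2).

Now let $k$ be imperfect, with a possibly infinite $p$-basis, and lift this basis to a family $(x_i)$ in a Cohen ring. The representation $C\{p^2x_1\}$ is defined on all of $G_K$. Let $K'$ be the completion of the field obtained by adjoining to $K$ a system of $p$-power roots of each $x_i$ with $i\neq1$. It is discretely valued, $x_1$ lifts a $p$-basis of its residue field, and $G_{K'}\subset G_K$. The reduction of $x_1$ is not a $p$-th power, so it is transcendental over the largest perfect subfield of that residue field. By (1), $C\{p^2x_1\}$ is not an almost $C$-representation of $G_{K'}$. Hence it is not one of $G_K$.
\end{proof}

\begin{rema}\label{infinite}
The proof of Theorem A needs $m<\infty$ for $P_N$ to be finite-dimensional. If $k$ has an infinite $p$-basis, the first undecided case is the extension of $\Qp$ by $\Qp(1)$ with cocycle $\sum_{i\geq1}p^ic_i$. We expect that it is not good, but we have no proof.
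\end{rema}

\section{Perfectoid fields and closed subfields of $\Cp$}\label{secinf}

The aim of this section is to prove cases (b) and (c) of Theorem A. As in case (a), it is enough to show that the representations $t^aW\dr^+/t^bW\dr^+$ are almost trivial.

\begin{proof}[Proof of Theorem A in case \textup{(c)}]
Over a perfectoid field, every $C$-representation is trivial \cite[Lemma 17.1.8]{SW20}, and in particular $H^1(G_K,C)=0$. By induction on the length, every $\bdr^+$-representation of finite length has vanishing $H^1$ and is generated by its invariants. Corollary \ref{generated} applies.
\end{proof}

Let now $K$ be a closed subfield of $\Cp$. By the Ax--Sen--Tate theorem, it is the completion of an algebraic extension of $\Qp$. Let $G^v$ be the upper ramification subgroups of $G_{\Qp}$. If $G_K$ contains none of them, that extension is deeply ramified \cite[\S2]{CG96} and $K$ is perfectoid \cite[\S6.6]{GR03}. So we assume from now on that $G_K$ contains some $G^v$. The same is then true of its open subgroups. We put $m=0$ and $H=\ker\chi$, and define $\DD$ as in \S\ref{secsen}.

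\begin{lemm}
Theorem \ref{sen} holds for $K$, and hence so do Lemma \ref{poincare} and Proposition \ref{criterion}.
\end{lemm}

\begin{proof}
Sen's theorem is a formal consequence of the Tate--Sen conditions \cite[\S\S3.1--3.2]{BC08}. The first condition is the almost surjectivity of traces above $K(\mu_{p^\infty})$. It holds because the completion of this field is perfectoid. The other two are Tate's bounds for the normalized traces, and for $(\gamma-1)^{-1}$ on their kernels, in the cyclotomic towers of the finite extensions of $K$. By passage to the union and completion, it suffices to prove these bounds uniformly for the finite extensions $N$ of $\Qp$ fixed by $G^v$, for a given integer $v\geq1$.

Let $Q_n=\Qp(\mu_{p^n})$ and $N_n=NQ_n$. For $n\geq v$ we have $N_\infty=N_n\otimes_{Q_n}Q_\infty$, because $G^n$ fixes $N_n$ and maps onto $\Gal(Q_\infty/Q_n)$. The different of a finite Galois extension $N'/\Qp$ has valuation
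\[ \int_{-1}^\infty\bigl(1-|\Gal(N'/\Qp)^u|^{-1}\bigr)\,du . \]
Apply this to $Q_n$ and to the Galois closure of $N_n$. The two integrands agree for $u\geq v$, and differ by at most $p^{v-n}$ for $u\leq v$. So the different of $N_n/Q_n$ has valuation at most $(v+1)p^{v-n}$. For $n$ large in terms of $v$ alone, we deduce that
\[ p\,\OO_{N_\infty}\subset\OO_{N_n}\otimes_{\OO_{Q_n}}\OO_{Q_\infty}\subset\OO_{N_\infty}. \]
The normalized trace $N_\infty\to N_n$ and the action of $\Gal(N_\infty/N_n)$ come from those for $Q_\infty/Q_n$ by extension of scalars. The bounds of \cite[\S3.1]{Tat67} for $Q_\infty/Q_n$ therefore hold for $N_\infty/N_n$, up to a factor $p$.
\end{proof}

\begin{lemm}\label{hone}
If $V\neq0$ is a $p$-adic representation of an open subgroup of $G_K$, then $H^1(G_L,V)\neq0$ for some finite extension $L$ of $K$.
\end{lemm}

\begin{proof}
Let $T\subset V$ be a stable lattice, of rank $r$. Choose $L$ such that $G_L$ acts trivially on $T/p$ and $L$ contains the unramified cubic extension of $\Qp$. Since $G_L$ contains some $G^v$, its image under a Lubin--Tate character of that cubic field is open. Hence $\dim H^1(G_L,T/p)\geq3r$.

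The group $H^2(G_L,\Fp)$ is a direct limit of spaces of dimension $\leq1$, so $H^2(G_L,T)/p$ has dimension $\leq r$. By \cite[\S2]{Tat76}, this implies that $H^2(G_L,T)$ is finitely generated, and so $\dim H^2(G_L,T)[p]\leq r$. Thus $\dim H^1(G_L,T)/p\geq2r$. On the other hand, $H^1(G_L,T)[p]$ is a quotient of $T/p$. If $H^1(G_L,T)$ were torsion, it would embed in $(\Qp/\Zp)^r$, and its reduction modulo $p$ would have dimension $\leq r$.
\end{proof}

\begin{prop}\label{allgood}
Every $p$-adic representation $V$ of $G_K$ is good. For each weight $\alpha$ of $V$, there is a nonzero map $V\to C\{\alpha\}$ which is equivariant for an open subgroup.
\end{prop}

\begin{proof}
The Jordan decomposition of $\nabla_0$ shows that, on an open subgroup, $V\otimes C$ is a direct sum of representations $C\{\alpha\}\otimes P_N$. This gives the second assertion. Since $P_N$ is good, it remains to show that $C\{\alpha\}$ is almost trivial for each weight $\alpha$ of $V$. After shrinking the group and passing to a subquotient, we may assume that $V$ is irreducible on every open subgroup.

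If $1$ is a weight of $V$, put $V'=V$. If not, Lemma \ref{hone} provides, on an open subgroup, a nonsplit extension $0\to V\to V'\to\Qp(1)\to0$. It remains nonsplit on smaller open subgroups. In both cases $1$ is a weight of $V'$, so an open subgroup fixes some $e\neq0$ in $V'\otimes C(-1)$. The smallest subspace $V''$ of $V'$ such that $e\in V''\otimes C(-1)$ is a subrepresentation which has $1$ as a weight. It must be $V'$, so $e$ is generic.

By Proposition \ref{modif} and \eqref{fibre}, $(V'\otimes C)/C\,te$ is almost trivial. Either $C\{\alpha\}$ is a subquotient of it, or $\alpha=1$ and Proposition \ref{examples} applies.
\end{proof}

\begin{proof}[Proof of Theorem A in case \textup{(b)}]
The Harder--Narasimhan filtration of $\EE$ is stable under $G_K$. Let $\FF$ be one of its graded pieces, of slope $\lambda$. The bundle $\OO(-\lambda)$ comes from an isocrystal over $\Fp$, so it has an equivariant structure whose fibre at $\infty$ is a trivial $C$-representation. The bundle $\FF\otimes\OO(-\lambda)$ is semistable of slope $0$. It is therefore $V\otimes\OO$ for a $p$-adic representation $V$, and the weights of the fibre of $\FF$ at $\infty$ are weights of $V$. Taking Tate twists, we see that each weight of $t^aW\dr^+/t^bW\dr^+$ is a weight of some $p$-adic representation. We conclude by Propositions \ref{allgood} and \ref{criterion}.
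\end{proof}

\appendix

\section{Characters of prescribed weight}

In this appendix $K$ is discretely valued, $k$ is perfect and $\mu_{p^2}\subset K$. By \cite{Tat67}, the class of $\ell$ is a basis of $H^1(G_K,C)$ over $K$. For finite $k$, the result below follows from local class field theory. It may well be known in general, but we include a proof for lack of a reference. The use of residues and primitives on the Robba ring follows \cite{Col08}.

\begin{prop}\label{characters}
For every $\alpha\in K$, there is a continuous homomorphism $\beta:G_K\to\Qp$ whose class in $H^1(G_K,C)$ is that of $\alpha\ell$.
\end{prop}

\begin{proof}
Assume first that $k$ is algebraically closed. Let $\sigma$ be the Frobenius of $K_0$, let $K_n=K(\mu_{p^n})$, and let $\gamma$ be a generator of $\Gamma\simeq\Zp$. Let $\RR$ be the Robba ring $\BB^\dagger_{\mathrm{rig},K}$, with its maps $\iota_n$ (see \cite{Ber02}), and put $\theta_n=\theta\circ\iota_n$. We recall three facts.
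\begin{itemize}
\item The $\theta_n$ are $\Gamma$-equivariant and satisfy $\theta_{n+1}\phi=\theta_n$. They identify $\RR/t$ with $\varinjlim_N\prod_{n\geq N}K_n$.
\item The sequence $0\to K_0\to\RR\xrightarrow{d}\RR\,dt\xrightarrow{\res}K_0\to0$ is exact. We have $\res\circ\gamma=\res$ and $\res\circ\phi=p\sigma\circ\res$. The operator $\nabla_0$ acts on $\RR$ as $t\,d/dt$.
\item An extension $D$ of $\RR$ by $\RR$ as $(\phi,\Gamma)$-modules is \'etale \cite{Ked05}, so it comes from an extension $V$ of $\Qp$ by $\Qp$ \cite{CC98}. For $n\gg0$, the base change of $D$ along $\theta_n$ to $C$ is $V\otimes C$ \cite[\S5]{Ber02}.
\end{itemize}

Choose $b\in\RR$ with $\theta_n(b)=\alpha$ for all $n\gg0$, and let $\omega=b\,dt/t$. Both $(\phi-1)b$ and $(\gamma-1)b$ are divisible by $t$, so $(\phi-1)\omega$ and $(\gamma-1)\omega$ lie in $\RR\,dt$. As $p\sigma-1$ is bijective on $K_0$, we can change $b$ by an element of $t\RR$ so that $\res((\phi-1)\omega)=0$. Then
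\[ (p\sigma-1)\res((\gamma-1)\omega)=\res((\gamma-1)(\phi-1)\omega)=0 . \]
Hence $(\phi-1)\omega=df$ and $(\gamma-1)\omega=dh$ for some $f,h\in\RR$. The element $(\gamma-1)f-(\phi-1)h$ lies in $K_0$. Since $\sigma-1$ is surjective on $K_0$, we can make it zero by adding a constant to $h$.

The formulas $\phi(e_1)=e_1+fe_0$ and $\gamma(e_1)=e_1+he_0$ now define an extension $D=\RR e_0\oplus\RR e_1$ of $\RR$ by $\RR$. Let $\beta$ be the cocycle of the corresponding representation $V$, and let $\alpha'\ell$ be its class in $H^1(G_K,C)$. Write $\nabla_0e_1=b'e_0$. The third fact gives $\theta_n(b')=\alpha'$ for $n\gg0$. We have $b'=\lim_j(1+\gamma+\dots+\gamma^{p^j-1})h/\ell(\gamma^{p^j})$, and therefore
\[ db'=\lim_{j\to\infty}\frac{(\gamma^{p^j}-1)\omega}{\ell(\gamma^{p^j})}=\nabla_0(b)\frac{dt}{t}=db . \]
Thus $b'=b+c$ with $c\in K_0$, and $\alpha'=\alpha+\sigma^{-n}(c)$ for all $n\gg0$. This forces $c\in\Qp$, and $\beta-c\ell$ has the required class.

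In general, the first case gives a homomorphism $\beta$ of class $\alpha\ell$ on the inertia group $I$. It is unique, because a nonzero homomorphism $I\to\Qp$ has a nonzero class in $H^1(I,C)$ by \cite[\S3]{Tat67}. Hence $\beta$ is invariant under conjugation by $G_K$, and $G_K/\ker\beta$ is a central extension of $G_k$ by the pro-$p$ group $\beta(I)$. This extension splits, since $G_k$ has $p$-cohomological dimension $\leq1$. So $\beta$ extends to $G_K$. Its class lies in $K\ell$, and restricting to $I$ shows that it is $\alpha\ell$.
\end{proof}

\end{document}
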